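\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\mR}{\mathbb{R}}

\begin{document}

\title[A short proof of regularity by injectivity]{Infinity-harmonic functions in the plane:\\ A short proof of regularity by injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brustad's theorem says that a planar $\infty$-harmonic function is locally $C^{1,1/3}$ if its gradient does not vanish and has a Lipschitz inverse. We give a short proof. The heat equation is reached with one radial test function, and no streamlines are constructed. The exponent $1/3$ is then read off from a Jacobian determinant: near a singular point, $\nabla u$ is a smooth function of $u$ and of the cube root of a Lipschitz function.
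\end{abstract}

\maketitle

\section{Introduction}

The $\infty$-harmonic functions in an open set $\Omega\subseteq\mR^2$ are the continuous viscosity solutions of
\[ \Delta_\infty u := \sum_{i,j=1}^2 u_{x_i}u_{x_j}u_{x_ix_j} = 0. \]
In particular, $\Delta_\infty\varphi(x)\geq 0$ whenever $\varphi$ is $C^2$ near $x$ and $u-\varphi$ has a local maximum at $x$. Every such $u$ is in $C^1(\Omega)$, by a theorem of Savin \cite{Sav05}. This is the only result about the equation that we quote. Our aim is a short proof of the main theorem of Brustad \cite{Bru26}.

\begin{theorem}
Let $u$ be $\infty$-harmonic in an open set $\Omega\subseteq\mR^2$. Assume that $\nabla u$ has no zeros and that, for some $C_1>0$,
\begin{equation}\label{eq:inj}
|\nabla u(x)-\nabla u(y)|\geq C_1|x-y|\qquad\text{for all }x,y\in\Omega.
\end{equation}
Then every point of $\Omega$ has a neighbourhood $V$ and a constant $C_2>0$ such that
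\begin{equation}\label{eq:holder}
|\nabla u(x)-\nabla u(y)|\leq C_2|x-y|^{1/3}\qquad\text{for all }x,y\in V.
\end{equation}
\end{theorem}

The link between $\Delta_\infty$ and the heat equation goes back to Aronsson. We use it in the form given in \cite{Bru26}. The coordinates $(\psi,t)$, the functions $h$ and $v$, the statements of Propositions \ref{prop:heat} and \ref{prop:simple}, and the idea of proving the second one by counting sign changes of a heat polynomial all come from that paper. Everything we use from it is proved below.

The two longest parts of \cite{Bru26} are removed. The construction of streamlines, and the argument that they do not cross the level curves of $|\nabla u|$, are replaced by one test function and the intermediate value theorem. The third-order expansion of $(\nabla u)^{-1}$, with its tensor identities and its search for the direction of least growth, is replaced by the observation that the cube of a certain function $\rho$ has a bounded gradient.

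\begin{remark}
The closing estimate in \cite{Bru26} is derived at a fixed point $x$, with a constant and a range of $y$ that depend on $x$. The argument below gives \eqref{eq:holder} for all pairs of points in $V$ at once.
\end{remark}

\begin{remark}
Xu \cite{Xu26} has since proved that all planar $\infty$-harmonic functions are locally $C^{1,1/3}$. His proof goes through $p$-harmonic approximation and a theory of inverse mean curvature flow clusters. It also uses a heat equation, and the nondegeneracy of the zeros of the radius of curvature of the level curves of $|\nabla u|$. Up to the factor $|\nabla u|$, that radius is our function $\rho$. No result of \cite{Xu26} is used here, and we do not recover its generality.
\end{remark}

\section{Proof of the Theorem}

Fix a point of $\Omega$. The hypotheses are preserved, with a new $C_1$, if we move $\Omega$ rigidly, add a constant to $u$, or multiply $u$ by a positive number. So we may take the point to be the origin and assume that
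\begin{equation}\label{eq:norm}
u(0)=0,\qquad \nabla u(0)=(1,0).
\end{equation}
The equation enters only through the following lemma. It is a variant of the comparison with cones of Crandall, Evans and Gariepy \cite{CEG01}.

\begin{lemma}\label{lem:sector}
Let $\eta>0$, and let $\delta>0$ be so small that the disc $|x|<\delta$ lies in $\Omega$. Then each of the two sectors
\[ S^\pm := \{x\,:\,|x|<\delta,\ |x_2|<\pm\eta x_1\} \]
contains a point where $|\nabla u|\geq1$.
\end{lemma}

\begin{proof}
Passing to $-u(-x)$ exchanges the sectors, so we treat $S^+$. Suppose that $|\nabla u|<1$ in $S^+$. Integration along rays gives $u(x)<|x|$ in $S^+$. Outside $S^+$, as $x\to0$,
\[ u(x)=x_1+o(|x|)\leq (1+\eta^2)^{-1/2}|x|+o(|x|). \]
Hence $u<r$ on some circle $|x|=r<\delta$. Put $\varphi(x):=(1-\epsilon)|x|-\epsilon|x|^2$, with $\epsilon>0$ so small that $u<\varphi$ on this circle and $1-\epsilon-2\epsilon r>0$. By \eqref{eq:norm}, $u-\varphi$ is zero at the origin and positive at $(s,0)$ for small $s>0$. Its maximum over $|x|\leq r$ is therefore attained at a point with $0<|x|<r$. There
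\[ \Delta_\infty\varphi(x)=-2\epsilon(1-\epsilon-2\epsilon|x|)^2<0, \]
which contradicts the definition of a viscosity solution.
\end{proof}

We now take the gradient as the independent variable. Write
\[ \bfp(\psi,t):=e^{-t}(\cos\psi,\sin\psi),\qquad \bfp_\perp(\psi,t):=e^{-t}(-\sin\psi,\cos\psi), \]
so that
\[ \partial_\psi\bfp=\bfp_\perp,\qquad \partial_\psi\bfp_\perp=\partial_t\bfp=-\bfp,\qquad \partial_t\bfp_\perp=-\bfp_\perp. \]
The map $\nabla u$ is continuous and injective, so its image is open by Brouwer's invariance of domain. Its inverse is Lipschitz by \eqref{eq:inj}. On a small open square $D$ centred at $(\psi,t)=(0,0)$ we may thus define
\[ \bfx=(\bfx_1,\bfx_2):=(\nabla u)^{-1}\circ\bfp. \]
This is a Lipschitz homeomorphism of $D$ onto an open neighbourhood of the origin, with
\[ \bfx(0,0)=0\qquad\text{and}\qquad\nabla u(\bfx)=\bfp. \]

\begin{lemma}\label{lem:tangent}
At every point of $D$ where $\bfx_\psi$ exists, $\bfp_\perp\cdot\bfx_\psi=0$.
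\end{lemma}

\begin{proof}
Making the normalization \eqref{eq:norm} at another point only translates $(\psi,t)$ and moves $\bfx$ rigidly. It is therefore enough to consider the point $(0,0)$. Suppose that $b:=\bfx_\psi(0,0)$ exists and that $b_2\neq0$.

Choose $\eta>0$ with $\eta|b_1|<|b_2|$. Since $\bfx$ is a homeomorphism, the points near the origin where $|\nabla u|=1$ are the points $\bfx(\psi,0)=\psi b+o(|\psi|)$ with $\psi$ small. So if $\delta$ is small, $|\nabla u|\neq 1$ in $S^+\cup S^-$. Each sector is connected, and Lemma \ref{lem:sector} gives
\begin{equation}\label{eq:big}
|\nabla u|>1\qquad\text{in }S^+\cup S^-.
\end{equation}

Next take $\sigma>0$ so small that $|\bfx|<\delta$ on $[-\sigma,\sigma]^2$ and that $\bfx_2(\sigma,0)$ and $\bfx_2(-\sigma,0)$ have opposite signs. For a small $t>0$, the numbers $\bfx_2(\pm\sigma,t)$ still have opposite signs. Hence $\bfx_2(\psi,t)=0$ for some $|\psi|<\sigma$. The point $\bfx(\psi,t)$ is on the $x_1$-axis and is not the origin, so it lies in $S^+\cup S^-$. But $|\nabla u|=e^{-t}<1$ there, contrary to \eqref{eq:big}.
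\end{proof}

Set
\[ v:=u(\bfx)\qquad\text{and}\qquad h:=\bfp\cdot\bfx-v. \]
A function of $(\psi,t)$ is \emph{caloric} if it is smooth and solves $f_t=f_{\psi\psi}$. We need the classical fact that a continuous distributional solution of this equation is smooth, and is real-analytic in $\psi$ for each fixed $t$. (Mollify, and apply the interior estimates of \cite[\S2.3.3]{Eva10}.)

\begin{proposition}\label{prop:heat}
The map $\bfx$ is smooth, $v$ is caloric, and
\begin{equation}\label{eq:jac}
\bfx_\psi=e^{2t}v_\psi\,\bfp,\qquad \det(\bfx_\psi,\bfx_t)=-e^{2t}v_\psi^2.
\end{equation}
\end{proposition}

\begin{proof}
The functions $\bfx$, $v$, $h$ are locally Lipschitz. They are therefore differentiable almost everywhere, and their pointwise and distributional derivatives agree. By the chain rule,
\begin{equation}\label{eq:dv}
v_\psi=\bfp\cdot\bfx_\psi,\qquad v_t=\bfp\cdot\bfx_t,
\end{equation}
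and hence
\begin{equation}\label{eq:dh}
h_\psi=\bfp_\perp\cdot\bfx,\qquad h_t=-\bfp\cdot\bfx
\end{equation}
almost everywhere. The right-hand sides in \eqref{eq:dh} are again Lipschitz, and Lemma \ref{lem:tangent} gives
\[ h_{\psi\psi}=-\bfp\cdot\bfx+\bfp_\perp\cdot\bfx_\psi=h_t \]
in the sense of distributions. So $h$ is caloric. By \eqref{eq:dh}, $\bfx$ is smooth and $v=-h_t-h$, which is caloric too.

Differentiating the first equation of \eqref{eq:dh} in $t$ gives $\bfp_\perp\cdot\bfx_t=h_{\psi t}+h_\psi=-v_\psi$. Together with \eqref{eq:dv} and Lemma \ref{lem:tangent}, this says that
\[ \bfx_\psi=e^{2t}v_\psi\,\bfp,\qquad \bfx_t=e^{2t}(v_t\,\bfp-v_\psi\,\bfp_\perp). \]
Since $\det(\bfp,\bfp_\perp)=e^{-2t}$, \eqref{eq:jac} follows.
\end{proof}

The next step is a parabolic counterpart of Lewy's argument for harmonic homeomorphisms \cite{Lew36}. At a critical point of $v$, its zero set would have too many branches to be homeomorphic to that of $u$.

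\begin{proposition}\label{prop:simple}
The derivatives $v_\psi$ and $v_t$ do not both vanish at $(0,0)$.
\end{proposition}

\begin{proof}
Suppose that they do. Then $v=v_\psi=v_{\psi\psi}=0$ at $(0,0)$. The analytic function $v(\cdot,0)$ is not identically zero, for otherwise $\bfx(\cdot,0)$ would be constant by \eqref{eq:jac}. Thus $v(\psi,0)=a\psi^N+O(|\psi|^{N+1})$ with $a\neq0$ and $N\geq3$. As $\partial_\psi^i\partial_t^jv=\partial_\psi^{i+2j}v$, Taylor's formula gives, for each fixed $s$ and as $\epsilon\to0^+$,
\[ v(2\epsilon s,-\epsilon^2)=a\epsilon^NH_N(s)+O(\epsilon^{N+1}),\qquad H_N(s):=\sum_{i+2j=N}\frac{N!}{i!\,j!}(2s)^i(-1)^j. \]
Here $H_N$ is the Hermite polynomial of degree $N$, which has $N$ simple real zeros \cite[\S3.3 and \S5.5]{Sze75}. So we can choose $s_0<s_1<s_2<s_3$ and $\epsilon_0>0$ such that the four numbers $v(2\epsilon s_k,-\epsilon^2)$ are non-zero and alternate in sign whenever $0<\epsilon\leq\epsilon_0$. The three open sets
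\[ W_k:=\{(2\epsilon s,-\epsilon^2)\,:\,s_{k-1}<s<s_k,\ 0<\epsilon<\epsilon_0\},\qquad k=1,2,3, \]
are disjoint. Each contains zeros of $v$ arbitrarily close to $(0,0)$, by the intermediate value theorem. In the half-plane $t>-\epsilon_0^2$, the only zero of $v$ on $\partial W_k$ is $(0,0)$.

On the other hand, $u\in C^1$ and $\nabla u(0)\neq0$, so $\{u=0\}$ is an arc near the origin. Since $\bfx$ is a homeomorphism, the zeros of $v$ in a suitable neighbourhood of $(0,0)$, contained in $t>-\epsilon_0^2$, consist of $(0,0)$ and two connected half-arcs not containing that point. Each $W_k$ meets one of the half-arcs. It then contains that half-arc, because the half-arc avoids $\partial W_k$. This is impossible for three disjoint sets and two half-arcs.
\end{proof}

\begin{proof}[Proof of the Theorem]
Shrink $D$ so that the first derivatives of $\bfx$ and of $v_\psi$ are bounded. On a disc in $\bfx(D)$ centred at the origin, consider the continuous function
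\[ \rho:=v_\psi\circ\bfx^{-1}. \]
In the open set where $\rho\neq0$, the map $\bfx^{-1}$ is smooth by \eqref{eq:jac} and the inverse function theorem. By Cramer's rule its derivatives are bounded there by a constant times $\rho^{-2}$. Hence $|\nabla\rho|\leq C\rho^{-2}$, that is,
\[ |\nabla(\rho^3)|\leq 3C\qquad\text{wherever }\rho\neq0. \]
It follows that $\rho^3$ is $3C$-Lipschitz in the whole disc. Indeed, if $\rho$ has no zero on the segment from $x$ to $y$, integrate along the segment. Otherwise, integrate from each endpoint to the nearest zero on the segment. Since $|\alpha-\beta|^3\leq4|\alpha^3-\beta^3|$ for real $\alpha$ and $\beta$, we obtain
\begin{equation}\label{eq:rho}
|\rho(x)-\rho(y)|\leq(12C)^{1/3}|x-y|^{1/3}
\end{equation}
for all $x,y$ in the disc.

If $\rho(0)\neq0$, then $\nabla u=\bfp\circ\bfx^{-1}$ is smooth near the origin and \eqref{eq:holder} holds. If $\rho(0)=0$, then at $(0,0)$ the map $(\psi,t)\mapsto(v,v_\psi)$ has Jacobian determinant
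\[ v_\psi v_{\psi t}-v_tv_{\psi\psi}=-v_t^2, \]
which is non-zero by Proposition \ref{prop:simple}. So $(\psi,t)$, and with it $\bfp$, is locally a smooth function of $(v,v_\psi)$. In the original variables this reads
\[ \nabla u(x)=F\big(u(x),\rho(x)\big)\qquad\text{for $x$ near the origin,} \]
with $F$ smooth. As $u$ is locally Lipschitz, \eqref{eq:holder} follows from \eqref{eq:rho}.
\end{proof}

\section{Example}

Aronsson's solution $u=\frac34\big(|x_1|^{4/3}-|x_2|^{4/3}\big)$ has the gradient $\big(x_1^{1/3},-x_2^{1/3}\big)$. Its inverse $(p_1,p_2)\mapsto(p_1^3,-p_2^3)$ is a polynomial map, so the Theorem applies in every bounded open set that omits the origin. Without the normalization \eqref{eq:norm}, one finds
\[ v=\tfrac34e^{-4t}\cos2\psi\qquad\text{and}\qquad \rho^3=27\,x_1x_2\big(|x_1|^{2/3}+|x_2|^{2/3}\big)^3. \]
The function $\rho^3$ is locally Lipschitz and has simple zeros on the four open half-axes. Across these, neither $\rho$ nor $\nabla u$ is H\"older continuous with an exponent larger than $1/3$. Thus both \eqref{eq:rho} and \eqref{eq:holder} are sharp.

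\end{document}
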